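\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Abelian surfaces with all twists odd are dense in moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

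\begin{abstract}
We prove that there are abelian surfaces over $\Q$ with geometric endomorphism
ring $\Z$ such that every quadratic twist has odd analytic rank and odd
$2^\infty$-Selmer rank. They make up a positive proportion of the rational points
of a projective space that dominates the moduli space of genus 2 curves. The proof
shows that the root numbers and Selmer parities of the twists of any product of two
elliptic curves are shared by a Zariski dense set of Jacobians.
\end{abstract}

\maketitle

\section{Introduction}
\label{sintro}

How special is an abelian variety over $\Q$ if all its quadratic twists have root
number $-1$? No elliptic curve over $\Q$ has this property, although some curves over
other number fields do \cite{DD1}. Answering a question of Flynn, T.~and
V.~Dokchitser \cite[\S4]{DD2} exhibited one absolutely simple abelian surface that
has it, so that the Birch--Swinnerton-Dyer conjecture predicts a point of infinite
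order on each twist. Such an example needs a coincidence at every bad prime: a single
prime of semistable reduction with toric rank 1 rules it out.

We show that these surfaces are nevertheless spread over the whole moduli space, and
we prove the predictions for their Selmer groups and $L$-functions. By a \emph{dense
family} we mean a collection of genus 2 curves $C_\theta/\Q$, indexed by the rational
points $\theta$ of a non-empty Zariski open subset of $\PP^3$, whose moduli are given
by a dominant map $\PP^3\dashrightarrow\cM_2$. Proportions are lower densities in
$\PP^3(\Q)$, ordered by height.

\begin{theorem}
\label{iodd}
There is a dense family such that, for a positive proportion of $\theta$, the Jacobian
$J$ of $C_\theta$ has $\End J_{\bar\Q}=\Z$, and for every $d\in\Q^\times$
\begin{enumerate}
\item the quadratic twist $J^d$ has root number $-1$;
\item $L(J^d,s)$ is holomorphic at $s=1$, with a zero of odd order;
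\item the $2^\infty$-Selmer group of $J^d/\Q$ has odd corank, and so is infinite.
\end{enumerate}
In particular, the curves over $\Q$ with these properties are Zariski dense in~$\cM_2$.
\end{theorem}

\noindent
The theorem is unconditional, but it stops short of producing rational points. To
deduce that all the $J^d$ have positive Mordell--Weil rank, one still needs the 2-primary
parts of their Tate--Shafarevich groups to be finite, and we do not prove this.

It is easy to write down a \emph{split} surface $A$ with properties (1)--(3), namely the
product of an elliptic curve with its twist by a Heegner field. Our main result,
Theorem~\ref{main}, moves any such $A$ into general position without changing its
parities. It provides a dense family in which a positive proportion of the Jacobians
have the same root numbers as $A$ for all self-dual Artin twists, and the same
$2^\infty$-Selmer parities for all quadratic twists. So, whereas a local Weil
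representation is determined by its Euler factors over extensions of the ground field
\cite{DD2}, the global root numbers over all number fields say very little about an
abelian surface.

The family consists of surfaces with the same 2-torsion as $A$, together with a little
extra structure. Those with a toric part lie in codimension 2 in the parameter space,
so a sieve avoids them at almost all primes at once. Bad reduction still occurs at the
primes that divide the values of ten quadratic forms. There the local terms turn out to
be Hilbert symbols, which are controlled by the product formula.

Further genus 2 curves whose twists have constant root number were found by Bisatt
\cite{Bis}, and examples with constant even Selmer parity by Yu \cite{Yu}. Morgan
\cite{Mor} describes the variation of 2-Selmer parity under twisting in general. The
parity theorem of V.~Dokchitser and Maistret \cite{DM} is for semistable surfaces, and
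these never satisfy (1). The geometry in \S\ref{sfamily} is a twisted form of the
classical theory of self-associated sets of six points \cite{DO}, written with trace
forms as in \cite{BGW}. We compare Selmer groups by the method of Klagsbrun, Mazur and
Rubin \cite{KMR}, with a quadratic form of the kind introduced by Poonen and Rains
\cite{PR}. The use of reciprocity to fix the sign in a family goes back to Cassels and
Schinzel \cite{CS}. Part (2) of Theorem~\ref{iodd} relies on the modularity theorems of
Boxer, Calegari, Gee and Pilloni \cite{BCGP1,BCGP2}.

We construct the family and compute its reduction in \S\ref{sfamily}, compare parities in
\S\ref{smain}, and deduce Theorem~\ref{iodd} in \S\ref{sodd}.

\subsection{Notation}

For an abelian variety $A/\Q$ and a number field $K$ we write:

\medskip
\noindent
\begin{tabular}{ll}
$A^d$ & the twist of $A$ by $\Q(\sqrt d)$.\\
$w(A,\rho)$ & the global root number of $A$ twisted by an Artin\\
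 & representation $\rho$; it is the product of the local ones $w_v(A,\rho)$.\\
$\rk_2(A/K)$ & the corank of the $2^\infty$-Selmer group of $A/K$.\\
$W_k(A)$ & for a local field $k$, the image of $A(k)/2A(k)$ in $H^1(k,A[2])$.\\
$(\cdot,\cdot)_v$ & the quadratic Hilbert symbol at a place $v$.\\
$\Q_p^{nr}$ & the maximal unramified extension of $\Q_p$.\\
$\cM_2$ & the moduli space of curves of genus 2.
\end{tabular}
\medskip

Recall that if $A$ is principally polarised, then the Weil pairing gives a non-degenerate
pairing on $H^1(k,A[2])$, for which $W_k(A)$ is its own orthogonal complement. If,
moreover, the polarisation comes from a rational divisor, then the Cassels--Tate pairing
is alternating (see \cite{PSt}), and so
\begin{equation}
\label{eqsel}
  \rk_2(A/K)\equiv\dim\Sel_2(A/K)-\dim A(K)[2] \mod 2.
\end{equation}
This applies to products of elliptic curves, and to Jacobians of genus 2 curves that have
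a rational divisor of odd degree.

The Weil--Deligne representation of $A/\Q_p$ is the one attached to
$H^1_{\text{\'et}}(A_{\bar\Q_p},\Q_l)$; it does not depend on $l\ne p$. Our conventions for
local root numbers are those of \cite{Tate}.

\section{A threefold of genus 2 curves}
\label{sfamily}

In this section we fix
\begin{itemize}
\item an \'etale $\Q$-algebra $R=R'\times R''=\Q[\xi]$ of degree 6, with $[R':\Q]$ odd;
\item an element $\delta\in R^\times$, and the quadratic form $q(z)=\Tr_{R/\Q}(\delta z^2)$;
\item a 3-dimensional totally isotropic subspace $\Pi_0=\langle b_1,b_2,b_3\rangle$ of $(R,q)$.
\end{itemize}
Let $\Omega=\Omega'\sqcup\Omega''$ be the set of the six homomorphisms $R\to\bar\Q$, written
$z\mapsto z_i$. For a triple $T\subset\Omega$, let $m_T$ be the linear form on
$\Lambda^3R\otimes\bar\Q$ given by the $3\times3$ minor in the coordinates $i\in T$, scaled so
that $m_T(1\wedge\xi\wedge\xi^2)=1$. Exactly one of $T$ and its complement $T^c$ meets
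$\Omega'$ in an odd number of elements. Let $\cT$ be the Galois set of the ten triples that
do, and $L$ the corresponding \'etale algebra. Thus $(m_T)_{T\in\cT}$ is a $\Q$-linear map
$\Lambda^3R\to L$.

The variety of totally isotropic 3-dimensional subspaces of $R$ has two disjoint geometric
components. Let $X$ be the one that contains $\Pi_0$; it is defined over $\Q$.

\begin{lemma}
\label{lemquadrics}
There is an isomorphism $\PP^3\to X$, $\theta\mapsto\Pi_\theta$ over $\Q$, and a homogeneous
quadratic map $\omega:\Q^4\to\Lambda^3R$, such that $\omega(\theta)$ spans $\Lambda^3\Pi_\theta$
and $\omega(\theta_0)=b_1\wedge b_2\wedge b_3$ for $\theta_0=(1,0,0,0)$. The ten quadratic forms
$$
  Q_T=m_T\circ\omega \qquad (T\in\cT)
$$
are non-degenerate and pairwise non-proportional, and $m_{T^c}\circ\omega$ is a non-zero multiple
of $Q_T$.
\end{lemma}

\begin{proof}
Rescale the six coordinates over $\bar\Q$ so that $q=x_1^2+x_2^2+x_3^2-x_4^2-x_5^2-x_6^2$. After
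changing the sign of $x_6$ if necessary, the graphs of the matrices $M\in\SO_3$ form a dense open
subset of $X$. Up to sign, the minors of the $3\times 6$ matrix $(1\,|\,M)$ are 1 and the nine
entries of $M$, and complementary minors agree. In Euler's parametrisation of $\SO_3$, these ten
quantities are proportional to
\begin{gather*}
  a^2+b^2+c^2+d^2,\quad a^2+b^2-c^2-d^2,\quad a^2-b^2+c^2-d^2,\quad a^2-b^2-c^2+d^2,\\
  2(bc\pm ad),\qquad 2(bd\pm ac),\qquad 2(cd\pm ab).
\end{gather*}
This is a basis of the quadratic forms in $a,b,c,d$, so the Pl\"ucker embedding of $X_{\bar\Q}$ is
the quadratic Veronese embedding of $\PP^3$. Hence $X$ is a Severi--Brauer variety with a
rational point, and all the claims follow.
\end{proof}

Write $Q(\theta)=(Q_T(\theta))_{T\in\cT}$, a quadratic form with values in $L$, and let
$X^\circ\subset\PP^3$ be the complement of the ten quadrics $Q_T=0$. Let $k\supset\Q$ be a field,
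$R_k=R\otimes k$, and let $\theta\in k^4$ represent a point of $X^\circ$. A \emph{presentation} of
$\theta$ is a pair $(\eta,u)$ with $R_k=k[\eta]$, $u\in R_k^\times$ and
$$
  \Pi_\theta=\langle u,\,u\eta,\,u\eta^2\rangle .
$$
Given a presentation, we have $\Tr(\delta u^2\eta^j)=0$ for $0\le j\le4$. By Euler's identity, the
elements of $R_k$ orthogonal to $1,\eta,\ldots,\eta^4$ are the scalar multiples of $1/h'(\eta)$,
where $h$ is the characteristic polynomial of $\eta$. So there is a unique sextic $g\in k[x]$ and
a unique $s\in k^\times$ with
\begin{equation}
\label{eqgs}
  g(\eta)=0,\qquad \delta u^2g'(\eta)=1,\qquad u\wedge u\eta\wedge u\eta^2=s\,\omega(\theta).
\end{equation}
Writing $N'(u)\in k^\times$ for the norm of the $R'$-component of $u$, we define
\begin{equation}
\label{eqcurve}
  C_\theta:\quad y^2=s\,N'(u)\,g(x).
\end{equation}
Scaling $\theta$ changes $s$ by a square. The factor $sN'(u)$ selects the quadratic twist whose
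reduction we can control (Lemma~\ref{lemred}).

\begin{lemma}
\label{lemfamily}
Let $\theta\in X^\circ(k)$.
\begin{enumerate}
\item There is a presentation of $\theta$, and it may be chosen to vary algebraically over a Zariski
neighbourhood of $\theta$ in $X^\circ_k$.
\item The curve $C_\theta/k$, with its Weierstrass points labelled by $\Omega$, does not depend on the
presentation.
\item Every genus 2 curve over $\bar\Q$ is some $C_\theta$. So the curves $C_\theta$ for
$\theta\in X^\circ(\Q)$ form a dense family.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\cO$ be the local ring of $X_k$ at $\theta$, and $\Pi\subset R\otimes\cO$ the universal
subspace. It defines a map $\Spec(R\otimes\cO)\to\PP^2_\cO$. As all the minors are invertible, on
each geometric fibre this gives six points with no three collinear. Such points impose at least 5
conditions on conics. On the other hand, the image of the multiplication map
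$\mathrm{Sym}^2\Pi\to R\otimes\cO$ lies in the kernel of $z\mapsto\Tr(\delta z)$. So this map has
constant rank 5, and the six points lie on a unique conic over $\cO$, necessarily smooth. The divisor
$\Spec(R'\otimes\cO)$ has odd degree, so the conic has a line bundle of degree 1 and is isomorphic to
$\PP^1_\cO$. Choose a coordinate on it that is finite at the six points, and let $\eta$ be its
restriction to them. Linear forms on $\PP^2$ restrict to the complete linear system of degree 2 on the
conic, so $\Pi=u\langle1,\eta,\eta^2\rangle$ for some unit $u$.

(2) Since the conic is unique, two presentations differ by a M\"obius transformation of $\eta$, and
$\eta$ determines $u$ up to a scalar. It is therefore enough to check the following three moves, in
which $\lambda\in k^\times$ and $\mu\in k$:
$$
\begin{array}{c|c|c|c}
 \text{new }(\eta,u) & \text{new } g & \text{new } s & \text{new } N'(u)\\ \hline
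 (\eta,\lambda u) & \lambda^{-2}g(x) & \lambda^3s & \lambda^{[R':\Q]}N'(u)\\
 (\lambda\eta+\mu,u) & \lambda\, g((x-\mu)/\lambda) & \lambda^3s & N'(u)\\
 (1/\eta,u\eta^2) & -x^6g(1/x) & -s & N'(\eta)^2N'(u)
\end{array}
$$
In each case the right-hand side of \eqref{eqcurve} changes by the corresponding substitution in $x$
and by a square.

(3) Given distinct $\eta_1,\ldots,\eta_6\in\bar\Q$, choose $u$ with $\delta u^2h'(\eta)=1$. The space
$\langle u,u\eta,u\eta^2\rangle$ is totally isotropic and has no vanishing minor. Changing the sign of
$u_1$ moves it to the other component, so we may assume that it lies on $X$.
\end{proof}

Let $J_\theta$ be the Jacobian of $C_\theta$. Its 2-torsion is the group of even subsets of $\Omega$
modulo complementation. As $|\Omega'|$ is odd, we may identify it with the fixed Galois module
$$
  B=\{\,I\subset\Omega \;:\; |I\cap\Omega'| \text{ and } |I\cap\Omega''| \text{ are even}\,\},
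$$
on which the Weil pairing is $(I,I')\mapsto(-1)^{|I\cap I'|}$.

Now let $S\supset\{2,\infty\}$ be a finite set of places such that, away from $S$, the forms $Q_T$ have
integral coefficients, $R$ is unramified, and the $\delta_i$, the $\xi_i-\xi_j$ and the constants
$(m_{T^c}\circ\omega)/Q_T$ are units. We represent rational points of $\PP^3$ by primitive integer
vectors. Call $\theta\in X^\circ(\Q)$ \emph{admissible} if no prime of $\bar\Q$ outside $S$ divides two of
the ten numbers $Q_T(\theta)$.

\begin{lemma}
\label{lemred}
Let $\theta$ be admissible and $p\notin S$. Fix an embedding $\bar\Q\subset\bar\Q_p$, pick $T\in\cT$ such that
$Q_{T'}(\theta)$ is a unit for all $T'\in\cT\setminus\{T\}$, and set $n=v_p(Q_T(\theta))$.
\begin{enumerate}
\item If $n$ is even, then $J_\theta$ has good reduction at $p$.
\item If $n$ is odd, then $T$ is stable under the Galois group of $\Q_p$, and the 2-adic Tate module of
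$J_\theta$ is a sum $M^+\oplus M^-$ of two Galois stable lattices of rank 2. Inertia acts trivially on $M^+$
and by its quadratic character on $M^-$, and $M^-/2M^-$ is spanned by the differences of the Weierstrass
points in $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $n>0$ then $T$ is unique, and hence Galois stable. The other claims concern the inertia group, which is
normal, so by Lemma~\ref{lemfamily}~(2) we may work with any presentation over $\Q_p^{nr}$. Number $\Omega$ so
that $T=\{1,2,3\}$. By \eqref{eqgs}, the minor
$$
  P_{ijk}=u_iu_ju_k(\eta_i-\eta_j)(\eta_j-\eta_k)(\eta_k-\eta_i)
$$
has valuation $v_p(s)+n$ if $\{i,j,k\}$ is $T$ or $T^c$, and $v_p(s)$ otherwise. For five distinct indices we have
$$
  \frac{(\eta_i-\eta_j)(\eta_k-\eta_l)}{(\eta_i-\eta_l)(\eta_k-\eta_j)}
  =\pm\frac{P_{mij}P_{mkl}}{P_{mil}P_{mkj}}.
$$
Taking $m=2$, we see that all cross-ratios of $\eta_1,\eta_4,\eta_5,\eta_6$ are units. So we may choose the
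presentation so that all the $\eta_i$ are integral and these four are distinct modulo $p$. If
$\{i,j,m\}=T$ and $k,l\in T^c$, the cross-ratio has valuation $n$. Applying this first with $i=1$ and then with
$(i,j)=(2,3)$, we find that for $i\ne j$
$$
  v_p(\eta_i-\eta_j)=\begin{cases} n &\text{if } i,j\in T,\\ 0&\text{otherwise.}\end{cases}
$$

Scale $u$ so that $u_4$ is a unit. The relation $\delta u^2g'(\eta)=1$ shows in turn that the leading coefficient of
$g$ is a unit, that $u_5$ and $u_6$ are units, and that $v_p(u_i)=-n$ for $i\in T$. Then $P_{456}$ is a unit, so
$v_p(s)=-n$, and
$$
  v_p(sN'(u))=-n\,(1+|T\cap\Omega'|)
$$
is even. Hence $C_\theta$ is isomorphic to $y^2=\prod(x-\eta_i)$ over $\Q_p^{nr}$.

If $n=0$, this model is smooth. Otherwise translate so that $\eta_1=0$. The curve has stable reduction over
$\Q_p^{nr}(p^{n/2})$, and the special fibre consists of the two elliptic curves
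$$
  y_1^2=x\prod_{j\in T^c}(x-\bar\eta_j)
  \qquad\text{and}\qquad
  y_2^2=\prod_{j\in T^c}(-\bar\eta_j)\prod_{i\in T}\bigl(x_2-\overline{\eta_i/p^n}\bigr)
$$
meeting at one point; here $y=xy_1$, $x=p^nx_2$ and $y=p^{3n/2}y_2$. So the Tate module of $J_\theta$ is the sum of
the Tate modules of the two curves. Inertia acts trivially on the first curve, and on the second by
$y_2\mapsto\pm y_2$ according to its action on $p^{3n/2}$ (cf.~\cite{DDMM}). The Weierstrass points in $T$ reduce to
the points of order 2 on the second curve. This proves (2), and (1) follows from the N\'eron--Ogg--Shafarevich
criterion.
\end{proof}

\section{Parities spread over the moduli space}
\label{smain}

\begin{theorem}
\label{main}
Let $A/\Q$ be a product of two elliptic curves over $\Q$, or the Jacobian of a genus 2 curve that has a Galois orbit
of Weierstrass points of odd size. Let $S_0$ be a finite set of primes. There is a dense family such that, for a
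positive proportion of $\theta$, the Jacobian $J$ of $C_\theta$ has the following properties.
\begin{enumerate}
\item $J$ and $A$ have isomorphic Weil--Deligne representations at all $p\in S_0$.
\item $w(J,\rho)=w(A,\rho)$ for every self-dual Artin representation $\rho$.
\item $\rk_2(J^d/\Q)\equiv\rk_2(A^d/\Q)\bmod 2$ for every $d\in\Q^\times$.
\item $\End J_{\bar\Q}=\Z$, and the image of Galois on $J[3]$ is $\GSp_4(\F_3)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We will attach to $A$ the data $(R,\xi,\delta,b_1,b_2,b_3)$ of \S\ref{sfamily}, an isomorphism $A[2]\cong B$ that respects
the Weil pairing, and an element $c\in L^\times$. For a place $v$, say that $\theta\in X^\circ(\Q_v)$ is \emph{close to} $A$ if
\begin{enumerate}
\item[(i)] $Q(\theta)/c$ is a square in $L\otimes\Q_v$;
\item[(ii)] $W_k(J_\theta)=W_k(A)$ in $H^1(k,B)$ whenever $[k:\Q_v]\le2$;
\item[(iii)] if $v$ is finite, $J_\theta$ and $A$ have isomorphic Weil--Deligne representations.
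\end{enumerate}
By Lemmas \ref{lemfamily}~(1) and \ref{lemconstant}, this is an open condition on $\theta$. In the first two steps we choose the
data so that it holds somewhere in $X^\circ(\Q_v)$, for every $v$.

\smallskip
{\bf Step 1: Jacobians}.
Suppose $A$ is the Jacobian of $y^2=f(x)$ with $\deg f=6$. Take $R=\Q[x]/(f)$, with $R'$ given by the odd orbit and $\xi$ the class of
$x$, and set
$$
  \delta=1/f'(\xi),\qquad (b_1,b_2,b_3)=(1,\xi,\xi^2),\qquad c=1.
$$
Then $(\xi,1)$ is a presentation of $\theta_0$ with $g=f$ and $s=1$. So $J_{\theta_0}=A$ and $Q(\theta_0)=1$, and $\theta_0$ is close
to $A$ at all places.

\smallskip
{\bf Step 2: Products}.
Suppose $A=E_1\times E_2$, where $E_i:y^2=f_i(x)$ with $f_i$ a monic cubic. After translations, $f_1f_2$ is separable and
$f_2(0)\ne0$. Take $R'=\Q[x]/(f_1)$, $R''=\Q[x]/(f_2)$ and $\xi=(\xi',\xi'')$ the class of $x$, and set
$$
  \delta=\Bigl(\frac1{f_1'(\xi')},\frac{-1}{f_2'(\xi'')}\Bigr),\qquad
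  b_1=(1,0),\quad b_2=(\xi',\xi''),\quad b_3=(0,1).
$$
These vectors span a totally isotropic subspace by Euler's identity. The set $\cT$ consists of $\Omega'$ and the nine triples
$T=\{i,j,k\}$ with $i\in\Omega'$ and $j,k\in\Omega''$. For the latter, the minor of $b_1\wedge b_2\wedge b_3$ is $\pm(\xi_j-\xi_k)$, so
$Q_T(\theta_0)\ne0$. Define $c$ by $c_{\Omega'}=1$ and $c_T=Q_T(\theta_0)$ for $T\ne\Omega'$.

Write $f_i^*(x)=x^3f_i(1/x)$, so $f_i^*(0)=1$, and consider the curves
$$
  D_\tau:\quad y^2=f_1(x)f_2^*(\tau^2x).
$$
In the coordinates $\tilde x=1/(\tau^2x)$, $\tilde y=\tau^3\tilde x^3y$ this equation reads
$\tilde y^2=f_2(\tilde x)f_1^*(\tau^2\tilde x)$. It is the standard smoothing of the stable curve $D_0$ obtained by gluing $E_1$ and
$E_2$ at their origins. So the Jacobians of the $D_\tau$ form a principally polarised abelian scheme over a Zariski neighbourhood of
$\tau=0$ in the affine line over $\Q$, with fibre $A$ at $\tau=0$. For $\tau\ne0$ the Weierstrass points have $x$-coordinates
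$$
  \eta=\bigl(\xi',\,1/(\tau^2\xi'')\bigr),
$$
and this identifies the 2-torsion with $B$. The identification extends to $\tau=0$ and defines our isomorphism $A[2]\cong B$.

Now let $\tau\in\Q_v^\times$ tend to 0, and put $t=\tau^2$. Let $r'$ and $r''$ be the square roots of $1/f_2^*(t\xi')$ and
$1/f_1^*(t\xi'')$ that tend to 1, and set $u=(r',\,t\xi''^2r'')$. For $g(x)=f_1(x)f_2^*(tx)$ we have
$$
  g'(\eta)=\bigl(f_1'(\xi')f_2^*(t\xi'),\;-t^{-2}\xi''^{-4}f_2'(\xi'')f_1^*(t\xi'')\bigr),
$$
so $\delta u^2g'(\eta)=1$, and $\langle u,u\eta,u\eta^2\rangle$ is totally isotropic with no vanishing minor. Moreover,
$$
  u\to b_1,\qquad u\eta=(\xi'r',\xi''r'')\to b_2,\qquad t\,u\eta^2=(t\xi'^2r',r'')\to b_3.
$$
Thus $(\eta,u)$ is a presentation of a point $\theta\in X^\circ(\Q_v)$ that tends to $\theta_0$, and $ts\to1$ and $N'(u)\to1$. For
small $\tau$, both $s$ and $N'(u)$ are therefore squares, and $C_\theta\cong D_\tau$. So (ii) and (iii) hold by Lemma~\ref{lemconstant}.
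Finally, $Q_{\Omega'}(\theta)=N'(u)/s$ is a square, and $Q_T(\theta)\to c_T$ for the other $T$. This proves (i).

\smallskip
{\bf Step 3: Sieve}.
Enlarge the set $S$ of \S\ref{sfamily} so that it contains $S_0$, and so that outside $S$ the surface $A$ has good reduction and $c$ is a
unit. Admissibility asks that $\theta$ avoid, modulo every $p\notin S$, the union of the pairwise intersections of the ten quadrics. By
Lemma~\ref{lemquadrics} this union has codimension 2, and $\theta_0$ avoids it modulo each such $p$. So the $p$-adic measure of the condition
is positive and is $1-O(p^{-2})$. By Ekedahl's sieve (\cite{Eke}, \cite[\S3]{BBL}), the set of rational points that satisfy these conditions
and lie in given balls at the places of $S$ has density equal to the product of the local measures. Hence a positive proportion of
$\theta$ are admissible and close to $A$ at every $v\in S$. Fix such a $\theta$ and write $J=J_\theta$. Then (1) holds.

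\smallskip
{\bf Step 4: Root numbers}.
For $v\in S$ we have $w_v(J,\rho)=w_v(A,\rho)$: by (iii) if $v$ is finite, and because $\dim J=\dim A$ if $v=\infty$.

Let $p\notin S$. If $U$ is an unramified representation of dimension $2m$ on which Frobenius has positive determinant, and $\sigma$ is a
self-dual Artin representation, then by \cite{Tate} 3.4.6 and 3.4.7
$$
  w(U\otimes\sigma)=w(\sigma)^{2m}=(\det\sigma)(-1)^m .
$$
So $w_p(A,\rho)=1$, and $w_p(J,\rho)=1$ if the integer $n$ of Lemma~\ref{lemred} is even. If $n$ is odd, the representation of $J$ is
$U^+\oplus(U^-\otimes\chi)$, with $\chi$ a ramified quadratic character and $U^\pm$ unramified and 2-dimensional. The two summands are
orthogonal under the Weil pairing, so geometric Frobenius has determinant $p$ on $U^\pm$. Therefore
$$
  w_p(J,\rho)=(\det\rho)(-1)\cdot\det(\rho\otimes\chi)(-1)=\Bigl(\frac{-1}p\Bigr)^{\dim\rho}.
$$
The number $F=N_{L/\Q}\,Q(\theta)$ has $v_p(F)=n$, so in both cases $w_p(J,\rho)=(-1,F)_p^{\dim\rho}$. By the product formula and (i),
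$$
  \prod_{p\notin S}(-1,F)_p=\prod_{v\in S}(-1,F)_v=\prod_{v\in S}(-1,N_{L/\Q}\,c)_v=1,
$$
as $c$ is a unit outside $S$. This proves (2).

\smallskip
{\bf Step 5: Selmer groups}.
For a non-square $d$, the corank over $\Q(\sqrt d)$ is the sum of the coranks over $\Q$ of the surface and of its twist by $d$. So for (3) it is enough to
show that $\rk_2(J/K)\equiv\rk_2(A/K)$ whenever $[K:\Q]\le2$. By \eqref{eqsel}, we may compare the 2-Selmer groups instead.

Let $\Sigma$ be a finite set of places of $K$ that contains those above $S$ and those where $J$ has bad reduction. The sum of the local forms
of Lemma~\ref{lemform} is a quadratic form on
$$
  H=\bigoplus_{v\in\Sigma}H^1(K_v,B)
$$
whose bilinear form is the non-degenerate Tate pairing. Consider the subspaces $W(J)=\bigoplus W_{K_v}(J)$ and $W(A)=\bigoplus W_{K_v}(A)$, and the image
$\Gamma$ of the global classes that are unramified outside $\Sigma$. Each is its own orthogonal complement, in the last case by Poitou--Tate duality.
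The quadratic form vanishes on $W(J)$ by Lemma~\ref{lemform}~(2). It vanishes on $W(A)$, because $W_{K_v}(A)$ equals $W_{K_v}(J)$ above $S$ and is the
unramified subgroup elsewhere. It vanishes on $\Gamma$ by Lemma~\ref{lemform}~(1) and the reciprocity law for $\Br K$.

Maximal isotropic subspaces of a hyperbolic quadratic space fall into two families, and two of them are in the same family if and only if their intersection has
even codimension in each. The two Selmer groups are the preimages of $\Gamma\cap W(J)$ and $\Gamma\cap W(A)$ under the same map. So, as in \cite{KMR},
$$
  \dim\Sel_2(J/K)-\dim\Sel_2(A/K)\equiv\sum_{v\in\Sigma}e_v\mod2,
$$
where
$$
  e_v=\dim\frac{W_{K_v}(J)}{W_{K_v}(J)\cap W_{K_v}(A)}.
$$
Above $S$ we have $e_v=0$ by (ii).

Let $v$ lie above $p\notin S$, and take $T$ as in Lemma~\ref{lemred}. If $Q_T(\theta)$ has even valuation in $K_v^{nr}$, then $J$ has good reduction at $v$ and
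$e_v=0$. Otherwise $J[2^\infty]=D^+\oplus D^-$, where $D^\pm=M^\pm\otimes\Q_2/\Z_2$ and a generator $\gamma$ of the tame inertia of $K_v$ acts on $D^\pm$ as $\pm1$. As
$p$ is odd, $J(K_v)/2J(K_v)$ is generated by the rational points of $D^+$ and $D^-$. Those of $D^+$ have unramified Kummer classes. A rational point $P$ of $D^-$ is
killed by 2, and if $2P'=P$ in $D^-$ then $\gamma P'-P'=P$; so its Kummer class is ramified unless $P=0$. Hence
$$
  e_v=\dim\,(M^-/2M^-)^{\mathrm{Frob}_v}.
$$
This is 2, 1 or 0 according as Frobenius acts on $T$ as the identity, a transposition or a 3-cycle. In other words, $e_v$ is odd if and only if the unit
$$
  \Delta_T=\prod_{\{i,j\}\subset T}(\xi_i-\xi_j)^2
$$
is not a square in $K_v$.

The $\Delta_T$ define an element $\Delta\in L^\times$, which is a unit outside $S$. If $Q(\theta)$ is not a unit at some place $w\,|\,v$ of the \'etale algebra
$L\otimes K$, then $w$ is the place given by $T$, and its completion is $K_v$. So in all cases
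$$
  (-1)^{e_v}=\prod_{w|v}(\Delta,Q(\theta))_w
$$
for $v$ not above $S$. The product formula in $L\otimes K$, together with (i), now gives
$$
  \prod_v(-1)^{e_v}=\prod_{w\text{ above }S}(\Delta,Q(\theta))_w=\prod_{w\text{ above }S}(\Delta,c)_w=1.
$$
This proves (3).

\smallskip
{\bf Step 6: Endomorphisms}.
We show that (4) fails only for a set of $\theta$ of density 0. By Lemma~\ref{lemfamily}~(1), the $C_\theta$ are the fibres of a curve over a dense open subset of $X$.
Over $\C$, the cross-ratios of the $\eta_i$ generate a rational subfield $\C(\lambda_1,\lambda_2,\lambda_3)$ of $\C(X)$. The field $\C(X)$ is obtained from it by adjoining
square roots, because $\eta$ determines the ratios $(u_i/u_j)^2$. The generic $C_\theta$ is a quadratic twist of
$$
  y^2=x(x-1)(x-\lambda_1)(x-\lambda_2)(x-\lambda_3).
$$
Up to sign, the monodromy group of this last family is the principal congruence subgroup of level 2 in $\Sp_4(\Z)$, see \cite{ACa}. For $l=3,5$ that group maps onto
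$\Sp_4(\F_l)$, which is perfect. So neither a sign nor a soluble extension of the base field changes the image, and the geometric monodromy group of $J_\theta[l]$ is
$\Sp_4(\F_l)$. By the Weil pairing, the image of Galois over $\Q(X)$ is $\GSp_4(\F_l)$. By Hilbert's irreducibility theorem the same holds for all $\theta$ outside a thin
set, and thin sets have density 0 \cite[\S\S9, 13]{SerMW}. For such $\theta$, the 5-adic image contains $\Sp_4(\Z_5)$ by \cite{SerV} Lemme~1. An endomorphism of $J_{\bar\Q}$
commutes with an open subgroup of it, and so is a scalar.
\end{proof}

\begin{lemma}
\label{lemconstant}
Let $\cA\to Y$ be a principally polarised abelian scheme over a smooth $\Q_v$-variety, with an isomorphism $\cA[2]\cong B\times Y$, and let $k/\Q_v$ be a finite extension. Then
$W_k(\cA_y)\subset H^1(k,B)$ is a locally constant function of $y\in Y(\Q_v)$. If $v$ is finite, so is the isomorphism class of the Weil--Deligne representation of $\cA_y$.
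\end{lemma}

\begin{proof}
Multiplication by 2 makes $\cA$ a $B$-torsor over itself, and the resulting map $\cA(k)\to H^1(k,B)$ is locally constant. The map $\cA(k)\to Y(k)$ is open, as $\cA\to Y$ is smooth. So
$W_k(\cA_y)\supset W_k(\cA_{y_0})$ for $y$ near $y_0$, and both have dimension $\frac12\dim H^1(k,B)$. The second claim is Kisin's theorem \cite{Kis} that the stalks of a lisse $l$-adic
sheaf, for $l\ne v$, are locally constant as Galois representations.
\end{proof}

\begin{lemma}
\label{lemform}
For fields $k\supset\Q$ there are quadratic maps $\phi:H^1(k,B)\to\Br(k)[2]$, compatible with field extensions, whose bilinear form is the cup product given by the Weil pairing. If $k$ is a
completion of a number field, then
\begin{enumerate}
\item $\phi$ vanishes on the unramified classes, provided $k$ does not lie above $S$;
\item $\phi$ vanishes on $W_k(J_\theta)$ for every $\theta\in X^\circ(k)$.
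\end{enumerate}
\end{lemma}

\begin{proof}
Let $I\in B$ act on $R\otimes\bar\Q$ by changing the signs of the coordinates in $I$. This embeds $B$ in $\SO(q)$. Its preimage in $\Spin(q)$ is a central extension
$$
  1\to\mu_2\to\tilde B\to B\to1,
$$
and we let $\phi$ be the connecting map. If $e_1,\ldots,e_6$ is the orthonormal basis of $R\otimes\bar\Q$ along the coordinate axes, the lifts of $I$ are $\pm\prod_{i\in I}e_i$. So the commutator
pairing is $(-1)^{|I\cap I'|}$, the Weil pairing. By \cite{PR} Prop.~2.9, the connecting map of a central extension of an abelian group is quadratic, with bilinear form given up to sign by the cup
product for the commutator pairing.

(1) The Galois action on $\tilde B$ is unramified outside $S$, and $H^2(\hat\Z,\mu_2)=0$.

(2) A class in $H^1(k,B)$ has an image $\alpha\in R_k^\times/R_k^{\times2}$ of square norm, and its image in $H^1(k,\SO(q))$ corresponds to the form $q_\alpha(z)=\Tr(\delta\alpha z^2)$. It is enough to show
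that $q_\alpha\cong q$, in other words that $q_\alpha$ is hyperbolic.

Take a presentation $(\eta,u)$ of $\theta$. The cosets of $2J_\theta(k)$ are open, so each contains the class of a divisor $P_1+P_2-\kappa$, where $\kappa$ is a canonical divisor, $P_1+P_2$ is $k$-rational, and the $P_i$
are affine and are not Weierstrass points. By the usual description of the Kummer map \cite[\S9]{PSc}, we may then take
$$
  \alpha=\lambda\,(x(P_1)-\eta)(x(P_2)-\eta),\qquad\lambda\in k^\times.
$$
For $z=u(a+b\eta)$ with $a,b\in k$, equation \eqref{eqgs} and Euler's identity give
$$
  q_\alpha(z)=\Tr\frac{\alpha\,(a+b\eta)^2}{g'(\eta)}=0,
$$
because the numerator has degree at most 4 in $\eta$. So $q_\alpha$ splits off two hyperbolic planes. It has the same discriminant as $q$, and therefore the remaining plane is hyperbolic too.
\end{proof}

\begin{remark}
The sieve in Step 3 has no counterpart for elliptic curves. The cusps form a divisor on a modular curve, and avoiding them modulo almost all primes is an integrality condition, which holds with density 0.
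\end{remark}

\section{Surfaces with all twists odd}
\label{sodd}

To prove Theorem~\ref{iodd} it remains to choose the split surface. We arrange its reduction at 2 and 3 to suit the following two results of Boxer, Calegari, Gee and Pilloni.

First, the $L$-function of every abelian surface over $\Q$ has a meromorphic continuation to $\C$, and satisfies the expected functional equation under $s\mapsto2-s$, with sign the root number (\cite{BCGP1} Thm.~1.1.1).
Second, a principally polarised abelian surface $J/\Q$ is modular, so that $L(J,s)$ is the $L$-function of a cuspidal automorphic representation of $\mathrm{GL}_4/\Q$, under the following conditions (\cite{BCGP2} Thm.~A):
\begin{itemize}
\item the image of Galois on $J[3]$ is $\GSp_4(\F_3)$;
\item $J[3]$ is unramified at 2, and the characteristic polynomial of Frobenius at 2 on it is not $(x^2\pm x+2)^2$;
\item $J$ has good ordinary reduction at 3, with distinct Frobenius eigenvalues.
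\end{itemize}

\begin{example}
\label{exodd}
Consider the elliptic curve of conductor 11
$$
  E:\quad y^2+y=x^3-x^2,
$$
and put $A=E\times E^{-19}$. Let $J$ be any of the Jacobians that Theorem~\ref{main} provides for $A$ and $S_0=\{2,3\}$. Then
\begin{enumerate}
\item[(a)] $J$ has root number $(-1)^{[K:\Q]}$ over every number field $K$. In particular, every quadratic twist $J^d/\Q$ has root number $-1$.
\item[(b)] $\rk_2(J^d/\Q)$ is odd for every $d$.
\item[(c)] $J$ is modular, and every $L(J^d,s)$ has a zero of odd order at $s=1$.
\end{enumerate}
A set of positive lower density in $\PP^3(\Q)$ is Zariski dense, so this establishes Theorem~\ref{iodd}.
\end{example}

\begin{proof}
(a) The root number over $K$ is that of the twist by the permutation representation attached to $K$. So, by Theorem~\ref{main}~(2), it is enough to compute
$$
  w(A/K)=w(E/K)\,w(E^{-19}/K).
$$
If $\sqrt{-19}\in K$, this is a square and $[K:\Q]$ is even. Otherwise it is the root number of $E$ over $K'=K(\sqrt{-19})$. Since $-19\equiv5^2\bmod11$, the primes of $K$ above 11 split in $K'$, and their contributions
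cancel in pairs. The other finite places have good reduction and contribute $+1$. Each of the $[K:\Q]$ complex places of $K'$ contributes $-1$. Taking $K=\Q$ and $K=\Q(\sqrt d)$ gives the claim about twists.

(b) By Monsky's theorem \cite{Mon}, the root number of an elliptic curve over $\Q$ is $(-1)^{\rk_2}$. As $A^d$ is a product of two such curves and has root number $-1$, the corank $\rk_2(A^d/\Q)$ is odd. Now use
Theorem~\ref{main}~(3).

(c) The curve $E$ has 5 points over $\F_2$ and over $\F_3$, and both 2 and 3 are inert in $\Q(\sqrt{-19})$. By Theorem~\ref{main}~(1), $J$ has good reduction at 2 and at 3, with Frobenius polynomials
$$
  (x^2+2x+2)(x^2-2x+2)=x^4+4\qquad\text{and}\qquad(x^2+x+3)(x^2-x+3).
$$
The first has no term in $x^3$, so it is not congruent to $(x^2\pm x+2)^2$ modulo 3. The second is ordinary and has distinct roots. Together with Theorem~\ref{main}~(4), this shows that $J$ is modular.

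Twisting the automorphic representation by a quadratic character, we see that $L(J^d,s)$ is entire up to finitely many Euler factors. The inverse roots of the local polynomial of an abelian variety at $p$ have absolute value at most
$\sqrt p$, so these factors have no poles at $s=1$. Hence $L(J^d,s)$ is holomorphic there, and its order of vanishing is odd by (a) and the functional equation.
\end{proof}

\begin{remark}
The curve $y^2+y=x^5-11x^4-6x^3+9x^2+x-1$ of \cite{DD2} has a rational Weierstrass point, so Theorem~\ref{main} applies to it as well. It is the member $C_{\theta_0}$ of a dense family in which a positive proportion of the Jacobians have
all quadratic twists of root number $-1$.
\end{remark}

\begin{remark}
For the split surface $A$ of Example~\ref{exodd}, Goldfeld's conjecture, a proof of which is announced in \cite{OAI}, gives a point of infinite order on $A^d$ for a set of $d$ of density 1. These are Heegner points. Our comparison of $J$ with $A$
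only sees parities, and does not transport them to $J^d$.
\end{remark}

\end{document}
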